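\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{Problem}{Problem}

\DeclareMathOperator{\tor}{tor}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[$L^2$-subgroup rigidity via Dirichlet functions]{Free groups and countable groups are $L^2$-subgroup rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jaikin-Zapirain's theorem on the $L^2$-subgroup rigidity of free groups. It rests on the fact that the minimum of two real Dirichlet functions is a Dirichlet function. The proof describes the $L^2$-closure of a subgroup explicitly and applies also to every countable group. A variant of it works over an arbitrary field.
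\end{abstract}

\maketitle

\section{Introduction}

Since the proofs of the Hanna Neumann conjecture by Friedman \cite{Fr15} and Mineyev \cite{Mi12}, homological methods have become a main tool for studying intersections of subgroups of free groups. Antol\'in and Jaikin-Zapirain \cite{AJ22} used them to show that $L^2$-independent subgroups are inert. Jaikin-Zapirain \cite{Ja24} then discovered that free groups have a property which he called $L^2$-subgroup rigidity. He deduced that compressed subgroups are inert, answering a question of Dicks and Ventura \cite{DV96}. The purpose of this note is to give an elementary proof of his rigidity theorem.

We recall the definitions. Let $G$ be a group and $\cU(G)$ its ring of affiliated operators. If $M$ is a left $\Q[G]$-module, then $\tor_{\Q[G]}(M)$ is the intersection of the kernels of all $\Q[G]$-homomorphisms $M\to\cU(G)$. For a field $K$ and a subgroup $H\le G$, write $I_{K[G]}$ for the augmentation ideal of $K[G]$ and put ${}^GI_{K[H]}=K[G]\,I_{K[H]}$. A subgroup $\widetilde H$ with $H\le \widetilde H\le G$ is the {\bf $L^2$-closure} of $H$ if
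\[
\tor_{\Q[G]}\bigl(I_{\Q[G]}/{}^GI_{\Q[H]}\bigr)={}^GI_{\Q[\widetilde H]}/{}^GI_{\Q[H]}.
\]
The group $G$ is {\bf $L^2$-subgroup rigid} if each of its finitely generated subgroups has an $L^2$-closure.

A function $f\colon G\to\CC$ is a {\bf Dirichlet function} if
\[
\sum_{x\in G}|f(xg)-f(x)|^2<\infty\qquad\text{for every } g\in G.
\]
Let $\cA(G,H)$ be the set of Dirichlet functions that are constant on each coset $xH$.

\begin{teo}\label{main}
Let $H$ be a finitely generated subgroup of a free group $G$ of any rank, or an arbitrary subgroup of a countable group $G$. Then
\[
\widetilde H=\{g\in G\colon f(g)=f(1)\text{ for all } f\in\cA(G,H)\}
\]
is the $L^2$-closure of $H$ in $G$. In particular, every free group and every countable group is $L^2$-subgroup rigid.
\end{teo}

The rigidity of free groups is \cite[Theorem 1.1]{Ja24}. The original proof first treats an analogue over $\F_2$, by a descent through free factors and subgroups of index $2$ which terminates by Takahasi's theorem. It then passes to $\Q$ by comparing Betti numbers. It uses the theory of universal division rings of fractions, Hughes's uniqueness theorem \cite{Hu70} and Linnell's solution of the Atiyah conjecture for free groups \cite{Li93}. Working again through $\F_2$, Jaikin-Zapirain, Kudlinska and S\'anchez-Peralta \cite[Theorem 7.7]{JKS26} extended the result to finitely generated torsion-free virtually free-by-cyclic groups.

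Our proof of Theorem \ref{main} needs none of these tools. The homomorphisms from $I_{\Q[G]}/{}^GI_{\Q[H]}$ to $\ell^2(G)$ are given by the functions in $\cA(G,H)$, and these functions separate the cosets of $\widetilde H$. By taking a minimum, we can separate one coset from finitely many others at once. This excludes every linear relation between the cosets, which is what the theorem asserts.

It was conjectured in \cite[Conjecture 4]{Ja24} that rigidity holds for locally indicable groups, and \cite[Problem 5]{Ja24} asks for groups where it fails. For countable groups, Theorem \ref{main} proves the conjecture and shows that there are no such examples.

The argument has a version over any field $K$. Suppose that $G$ is locally indicable and that $K[G]$ has a Hughes-free division ring of fractions $\cD_{K[G]}$ (see Subsection \ref{sect:fields}). This holds for every $K$ if $G$ is free. In this setting $\tor_{K[G]}(M)$ denotes the kernel of $M\to\cD_{K[G]}\otimes_{K[G]}M$.

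\begin{teo}\label{fields}
Let $K$ be a field and $G$ a locally indicable group for which $\cD_{K[G]}$ exists. Then for every $H\le G$ there is a subgroup $\widetilde H$ of $G$ containing $H$ such that
\[
\tor_{K[G]}\bigl(I_{K[G]}/{}^GI_{K[H]}\bigr)={}^GI_{K[\widetilde H]}/{}^GI_{K[H]}.
\]
\end{teo}

For free groups this contains both \cite[Theorem 3.5]{Ja24}, where $K=\F_2$, and \cite[Conjecture 1]{Ja24}, where $K=\F_p$ with $p$ odd. Subgroup rigidity of surface and limit groups over arbitrary fields is the subject of the recent preprint \cite{SR26}. We have seen only excerpts from it, and we claim no priority for Theorem \ref{fields} for those groups or for free groups.

The ingredients of our proof are known. The correspondence between $\ell^2$-cocycles and Dirichlet functions appears in the work of Bekka and Valette \cite{BV97} (see also \cite{Pu03}). The stability of finite energy under contractions is a basic principle of potential theory \cite{BD59}. Peterson and Thom considered subgroups defined by the vanishing of $\cU(G)$-valued cocycles in \cite[Section 4]{PT11}, and the truncation in Lemma \ref{truncation} comes from their proof of \cite[Theorem 2.2]{PT11}. Our contribution is the observation that these facts, combined with interpolation in the manner of Lagrange, give subgroup rigidity.

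Section \ref{prelim} contains two standard lemmas, with proofs. Both theorems are proved in Section \ref{proofs}, and Section \ref{final} ends the note with a problem.

\section{Preliminaries}\label{prelim}

\subsection{Homomorphisms associated with functions}

Let $K\le E$ be fields. The set $E[[G]]$ of all formal sums $\sum_{x\in G}c_xx$ with $c_x\in E$ is a $K[G]$-module under left multiplication. We always extend a function $f\colon G\to E$ to a $K$-linear map $f\colon K[G]\to E$, and we define
\[
\phi_f\colon I_{K[G]}\to E[[G]],\qquad \phi_f(a)=\sum_{x\in G}f(xa)\,x^{-1}.
\]
On the elements $g-1$, which span $I_{K[G]}$ over $K$, this reads
\begin{equation}\label{gradient}
\phi_f(g-1)=\sum_{x\in G}\bigl(f(xg)-f(x)\bigr)\,x^{-1}.
\end{equation}

\begin{lem}\label{functions}
The $K[G]$-homomorphisms $I_{K[G]}\to E[[G]]$ are exactly the maps $\phi_f$. Moreover, $\phi_f$ vanishes on ${}^GI_{K[H]}$ if and only if $f$ is constant on each coset $xH$.
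\end{lem}

\begin{proof}
The substitution $y=xg$ gives $\phi_f(ga)=\sum_yf(ya)\,gy^{-1}=g\,\phi_f(a)$, so $\phi_f$ is a homomorphism. Conversely, given a homomorphism $\phi$, let $f(g)$ be the coefficient of $1$ in $\phi(g-1)$. By linearity, $f(a)$ is the coefficient of $1$ in $\phi(a)$ for every $a\in I_{K[G]}$. The coefficient of $x^{-1}$ in $\phi(a)$ is the coefficient of $1$ in $x\phi(a)=\phi(xa)$, which is $f(xa)$. Hence $\phi=\phi_f$. The last assertion follows from \eqref{gradient}.
\end{proof}

\subsection{Passing from $\cU(G)$ to $\ell^2(G)$}

Let $\cN(G)$ be the von Neumann algebra generated by the left translations of $\ell^2(G)$, and let $\tau$ be its canonical trace, which is faithful and normal. The ring $\cU(G)$ consists of the closed densely defined operators affiliated with $\cN(G)$. Identifying an element of $\ell^2(G)$ with the closed operator of left convolution by it, we have inclusions of left $\Q[G]$-modules
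\[
\cN(G)\subseteq\ell^2(G)\subseteq\cU(G).
\]
For these facts see \cite[Chapter 8]{Lu02} and \cite[Section 1]{PT11}. For finitely generated modules, the next lemma amounts to clearing denominators, as noted in \cite[Lemma 2.4]{Ja24}.

\begin{lem}\label{truncation}
Let $M$ be a direct sum of countably generated left $\Q[G]$-modules. Then $\tor_{\Q[G]}(M)$ is the intersection of the kernels of all $\Q[G]$-homomorphisms $M\to\ell^2(G)$.
\end{lem}

\begin{proof}
Let $\phi\colon M\to\cU(G)$ be a homomorphism and suppose that $\phi(m)\neq0$. By the inclusions above, it suffices to find a homomorphism $M\to\cN(G)$ that does not kill $m$. Since $m$ lies in a countably generated direct summand, we may assume that $M$ is generated by elements $m_1,m_2,\dots$.

Let $q\in\cN(G)$ be the projection onto the orthogonal complement of the kernel of the operator $\phi(m)$. Then $\tau(q)>0$. For each $i$, choose a spectral projection $p_i$ of $|\phi(m_i)|$ such that $\phi(m_i)p_i$ is bounded and $\tau(1-p_i)<2^{-i}\tau(q)$. The projection $p=\bigwedge_ip_i$ satisfies
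\[
\tau(1-p)\le\sum_i\tau(1-p_i)<\tau(q).
\]
Thus $q\not\le1-p$, which means that $\phi(m)p\ne0$. Also $\phi(m_i)p=\phi(m_i)p_ip\in\cN(G)$ for all $i$. So $v\mapsto\phi(v)p$ is the required homomorphism.
\end{proof}

\section{Proof of the results}\label{proofs}

\subsection{Left ideals defined by functions}

We write $Z(f)=\{g\in G\colon f(g)=0\}$.

\begin{pro}\label{interpolation}
Let $K\le E$ be fields and let $\cA$ be a set of functions $G\to E$ such that
\[
L=\{a\in I_{K[G]}\colon f(a)=0\text{ for all } f\in\cA\}
\]
is a left ideal of $K[G]$. Assume that
\begin{enumerate}
\item[(A1)] if $f\in\cA$ and $c\in E$, then $f+c\in\cA$;
\item[(A2)] if $f_1,f_2\in\cA$, then $Z(f_1)\cup Z(f_2)=Z(f)$ for some $f\in\cA$.
\end{enumerate}
Then $\widetilde H=\{g\in G\colon g-1\in L\}$ is a subgroup of $G$ and $L={}^GI_{K[\widetilde H]}$.
\end{pro}

\begin{proof}
The set $\widetilde H$ is the stabilizer of $1+L\in K[G]/L$, so it is a subgroup. Clearly ${}^GI_{K[\widetilde H]}\le L$. Suppose that some $a\in L$ does not lie in ${}^GI_{K[\widetilde H]}$. Any two elements of a coset $g\widetilde H$ are congruent modulo ${}^GI_{K[\widetilde H]}$, so we may assume that
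\[
a=c_0g_0+c_1g_1+\dots+c_ng_n,
\]
where the $c_i\in K$ are non-zero and the cosets $g_i\widetilde H$ are distinct. Since $a\in I_{K[G]}$, we have $n\ge1$.

Let $1\le i\le n$. Since $g_i^{-1}g_0\notin\widetilde H$, the element $g_0-g_i=g_i(g_i^{-1}g_0-1)$ is not in $L$. Hence $f_i(g_0)\ne f_i(g_i)$ for some $f_i\in\cA$. By (A1), we may assume that $f_i(g_i)=0$ and $f_i(g_0)\ne0$.

By (A2), there is $f\in\cA$ with $Z(f)=Z(f_1)\cup\dots\cup Z(f_n)$. It vanishes at $g_1,\dots,g_n$ but not at $g_0$. Therefore $f(a)=c_0f(g_0)\ne0$, contradicting $a\in L$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Put $M=I_{\Q[G]}/{}^GI_{\Q[H]}$ and $\cA=\cA(G,H)$. Let $L\le I_{\Q[G]}$ be the left ideal with $L/{}^GI_{\Q[H]}=\tor_{\Q[G]}(M)$.

First, Lemma \ref{truncation} applies to $M$. This is clear if $G$ is countable. If $G$ is free on a set $X$ and $H$ is finitely generated, then $I_{\Q[G]}$ is a free module on $\{x-1\colon x\in X\}$, and ${}^GI_{\Q[H]}$ lies in the submodule generated by finitely many of these elements. So $M$ is the direct sum of a finitely generated module and a free module.

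By Lemma \ref{functions} and \eqref{gradient}, with $K=\Q$ and $E=\CC$, the homomorphisms $I_{\Q[G]}\to\ell^2(G)$ that vanish on ${}^GI_{\Q[H]}$ are the maps $\phi_f$ with $f\in\cA$. Thus, by Lemma \ref{truncation}, an element $a\in I_{\Q[G]}$ lies in $L$ if and only if $f(xa)=0$ for all $f\in\cA$ and $x\in G$. If $f$ belongs to $\cA$, then so does each translate $y\mapsto f(xy)$. Hence
\[
L=\{a\in I_{\Q[G]}\colon f(a)=0\text{ for all } f\in\cA\}.
\]

Condition (A1) clearly holds. To check (A2), take $f_1,f_2\in\cA$ and put
\[
f=\min\{|f_1|,|f_2|\}.
\]
Then $Z(f)=Z(f_1)\cup Z(f_2)$, the function $f$ is constant on each coset $xH$, and
\[
|f(xg)-f(x)|^2\le|f_1(xg)-f_1(x)|^2+|f_2(xg)-f_2(x)|^2\qquad(x,g\in G).
\]
Summing over $x$ shows that $f\in\cA$.

Proposition \ref{interpolation} now gives $L={}^GI_{\Q[\widetilde H]}$, where $\widetilde H$ is the subgroup of all $g\in G$ such that $f(g)-f(1)=0$ for every $f\in\cA$. This subgroup contains $H$, so it is the $L^2$-closure of $H$. \qed

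\subsection{Proof of Theorem \ref{fields}}\label{sect:fields}

Let $G$ be locally indicable. A division ring of fractions of $K[G]$ is {\bf Hughes-free} if, whenever $U\le G$ is finitely generated and $U/N=\langle tN\rangle$ is an infinite cyclic quotient, the powers of $t$ are linearly independent over the division subring generated by $K[N]$. By \cite{Hu70}, there is at most one such ring $\cD=\cD_{K[G]}$, up to isomorphism over $K[G]$.

Given a left-invariant total order on $G$, let $K((G))$ be the left $K[G]$-submodule of $K[[G]]$ formed by the sums with well-ordered support. We use the following result of Gr\"ater \cite{Gr20}: \emph{if $\cD$ exists and the order is Conradian, then the action of $K[G]$ on $K((G))$ extends to the structure of a left $\cD$-vector space.} Every locally indicable group has a Conradian order. For a free group $G$ one can use instead Lewin's theorem \cite{Le74}: the universal division ring of fractions of $K[G]$ is Hughes-free, and for a bi-invariant order it embeds over $K[G]$ in the Malcev--Neumann division ring $K((G))$. Fix such an order.

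Put $M=I_{K[G]}/{}^GI_{K[H]}$, and let $L$ be the left ideal with $L/{}^GI_{K[H]}=\tor_{K[G]}(M)$. Let $\cA$ be the set of functions $f\colon G\to K$ that are constant on each coset $xH$ and for which all the sets
\[
S_g(f)=\{x^{-1}\colon f(xg)\ne f(x)\}\qquad(g\in G)
\]
are well-ordered. By Lemma \ref{functions} and \eqref{gradient}, the $K[G]$-homomorphisms $M\to K((G))$ are those induced by the maps $\phi_f$ with $f\in\cA$. They also correspond to the $\cD$-linear maps $\cD\otimes_{K[G]}M\to K((G))$, and such a map can send a given non-zero vector to $1$.

It follows that $\phi_f(a)=0$ for all $f\in\cA$ if $a\in L$, while $\phi_f(a)=1$ for some $f\in\cA$ if $a\in I_{K[G]}\setminus L$. Since $f(a)$ is the coefficient of $1$ in $\phi_f(a)$, we obtain
\[
L=\{a\in I_{K[G]}\colon f(a)=0\text{ for all } f\in\cA\}.
\]
Finally, $S_g(f+c)=S_g(f)$ for $c\in K$, and the pointwise product satisfies
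\[
S_g(f_1f_2)\subseteq S_g(f_1)\cup S_g(f_2).
\]
So (A1) holds, and (A2) holds with $f=f_1f_2$. By Proposition \ref{interpolation}, $L={}^GI_{K[\widetilde H]}$ for the subgroup $\widetilde H=\{g\colon g-1\in L\}$, which contains $H$. \qed

\section{Final comments}\label{final}

Theorem \ref{main} produces the $L^2$-closure without computing any dimension, and so it gives no information on its rank. The applications to compressed and inert subgroups in \cite{Ja24} combine rigidity with a second fact: a finitely generated subgroup of a free group $F$ that equals its own $L^2$-closure is $L^2$-independent. This fact comes from the homological properties of $\cD_{\Q[F]}$, and we have not simplified that part of the theory. It would be interesting to treat it by the present method as well.

\begin{Problem}
Let $H$ be a finitely generated subgroup of a free group $F$ such that $\cA(F,H)$ separates the points of $F/H$. Find a proof, using Dirichlet functions and no division rings, that $H$ is inert in $F$.
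\end{Problem}

\end{document}
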